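\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ln}{{\Lambda_n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hyp}[1]{\textbf{[#1]}}

\begin{document}

\title{A short proof of likelihood consistency\\ for Gibbs point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Dereudre and Lavancier on the strong
consistency of the maximum likelihood estimator (MLE) for stationary Gibbs
point processes. It covers multibody and infinite range interactions, hardcore
parameters and discontinuous parametrizations. The partition function is
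bounded from below by integrating only over the configurations that are
typical for an auxiliary Gibbs measure. This replaces both the minimum
contrast lemma and the uniform pressure estimates of the original proof. It
also removes two hypotheses: stability, and a uniform comparison between the
energies at nearby parameters. One stationarity property, used tacitly in the
original proof, is made explicit, and we show that it cannot be omitted.
\end{abstract}

\section{Introduction}

The likelihood of a Gibbs point process observed in a large window is made of
two terms, the energy of the observed pattern and the logarithm of a partition
function. The ergodic theorem takes care of the first. The second is an
integral over all configurations, including very unlikely ones, and its
dependence on the parameter is the main obstacle to proving that the maximum
likelihood estimator (MLE) is consistent.

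For lattice fields, consistency was studied by K\"unsch \cite{Kunsch} through
the variational principle, and by Comets \cite{Comets} through large
deviations. In the continuum, an unpublished work of Mase, described in
\cite{DL}, treats pair potentials that are linear in the parameter, for which
the contrast function is convex. Dereudre's lecture notes
\cite[Theorem~6]{DerNotes} treat the activity and the inverse temperature of a
finite range interaction. The general result is due to Dereudre and Lavancier
\cite[Theorem~1]{DL}. It allows an unknown hardcore distance and parameters,
such as an interaction range, in which the likelihood is discontinuous. We know
of no other proof in this generality.

The proof in \cite{DL} has three layers. An abstract lemma gives five
conditions under which the minimizers of discontinuous contrast functions
converge. To verify the last condition, the finite volume pressure on a small
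ball of parameters is compared with its values on a finite set. This comparison
in turn needs a bound on the mean number of points, obtained from stability,
and a hypothesis that compares the energies at nearby parameters on
\emph{every} configuration.

We show that all three layers can be removed. By compactness, it is enough to
bound the partition function from below along a convergent sequence of
parameters $\theta_n\to\theta$. For a lower bound we may discard
configurations, and we keep only those that are typical for an ergodic Gibbs
measure $Q$ with parameter $\theta$. Their energy at $\theta_n$ is given by the
law of large numbers which is needed anyway for the data. Their Poisson
probability is bounded below in terms of the entropy of $Q$. By the variational
principle, these two contributions add up to the pressure at $\theta$.

The tools are classical. The compactness argument goes back to Wald
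\cite{Wald}, and the uniform law of large numbers is proved by the usual
bracketing, see \cite[Chapter~19]{vdV}. The entropy bound on the probability of
an event is the one behind the converse part of Stein's lemma, see
\cite{Kullback}. Restricting to the typical set of an ergodic measure is the
standard route to large deviation lower bounds, as in \cite{FO,Georgii94}. From
\cite{DL} we take the framework, the treatment of the hardcore parameter, the
argument for the existence of the MLE and the identification of its limit by
the variational principle. Our contribution is Lemma~\ref{pressure}, where the
large deviation argument is run along a moving parameter, and the observation
that nothing more is needed about the partition function.

Section~\ref{models} sets up the models and the estimator. The assumptions and
the theorem are stated in Section~\ref{general}, and
Section~\ref{examples} discusses the standard examples. The proofs are in
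Section~\ref{proofs}. References to sections of \cite{DL} follow its arXiv
version.

\section{Gibbs models and the likelihood estimator}\label{models}

\subsection{Configurations and notation}

Let $\Omega$ be the space of locally finite subsets of $\R^d$, with its usual
$\sigma$-algebra. For a bounded Borel set $\Lambda$ of volume $|\Lambda|$, we
write $\omega_\Lambda=\omega\cap\Lambda$ and
$N_\Lambda(\omega)=\#\omega_\Lambda$. The law of $\omega_\Lambda$ under a
probability measure $P$ is $P_\Lambda$, and $\pi$ is the law of the Poisson
process with unit intensity. The translation by $u\in\R^d$ is $\tau_u$, and
the words stationary and ergodic refer to these translations. We set
\[
\Delta_0=[0,1)^d,\qquad \Ln=[-n,n)^d,\qquad J_n=\Ln\cap\Z^d .
\]
The set $\Omega^\delta_\infty$ consists of the configurations whose points are
at mutual distances at least $\delta$. We fix a measurable set $\Omega_T$ of
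tempered configurations, for instance those for which
$n^{-d}\sum_{k\in J_n}N^2_{\tau_k\Delta_0}$ is bounded. It contains
$\emptyset$ and is stable under translations and under modifications in a
bounded set.

\subsection{Parametric Gibbs point processes}

The hardcore distance $\delta$ ranges over
$I=[\delta_{\min},\delta_{\max}]\cap\R$, where
$0\le\delta_{\min}\le\delta_{\max}\le\infty$. The other parameters form a
vector $\theta\in\Theta\subset\R^p$, which is estimated within a fixed compact
set $\K\subset\Theta$. The energies $H^\theta_\Lambda:\Omega_T\to\R$ are
measurable, and for $\Lambda\subset\Lambda'$ the difference
$H^\theta_{\Lambda'}-H^\theta_\Lambda$ depends only on $\omega_{\Lambda^c}$.

\begin{definition}
A Gibbs measure with parameters $(\delta,\theta)$ is a probability measure
carried by $\Omega_T\cap\Omega^\delta_\infty$ under which, for each bounded
$\Lambda$, the conditional law of $\omega_\Lambda$ given $\omega_{\Lambda^c}$
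has the density
\begin{equation}\label{DLR}
f^{\delta,\theta}_\Lambda(\omega)=
\frac{e^{-H^\theta_\Lambda(\omega)}\,\one_{\Omega^\delta_\infty}(\omega)}
{Z^{\delta,\theta}_\Lambda(\omega_{\Lambda^c})}
\end{equation}
with respect to $\pi_\Lambda$. The denominator is the normalizing constant.
\end{definition}

We write $\G^{\delta,\theta}$ for the stationary Gibbs measures with finite
intensity, and $\G$ for the union of these sets over $I\times\K$.

\medskip\noindent
\hyp{Existence}: For all $(\delta,\theta)\in I\times\K$, we have
$\G^{\delta,\theta}\neq\emptyset$, and
$Z^{\delta,\theta}_\Lambda(\omega_{\Lambda^c})<\infty$ for all bounded
$\Lambda$ and all $\omega\in\Omega_T\cap\Omega^\delta_\infty$.

\medskip
These constants are also positive, because $\pi_\Lambda$ charges the empty
configuration.

\subsection{The estimator}

The finite volume pressure and the energy per unit volume, both with free
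boundary condition, are
\[
p_n(\delta,\theta)=\frac1{|\Ln|}\ln\int_{\Omega^\delta_\infty}
e^{-H^\theta_\Ln}\,d\pi_\Ln,
\qquad
e_n^\theta(\omega)=\frac{H^\theta_\Ln(\omega_\Ln)}{|\Ln|}.
\]
Let $\tilde\delta_n$ be the smallest distance between two points of
$\omega_\Ln$, or $+\infty$ if there are fewer than two points.

\begin{definition}
An MLE is a maximizer $(\hat\delta_n,\hat\theta_n)$ of
$f^{\delta,\theta}_\Ln(\omega_\Ln)$ over $I\times\K$. Equivalently, it
minimizes $p_n(\delta,\theta)+e_n^\theta(\omega)$ over the pairs in
$I\times\K$ with $\delta\le\tilde\delta_n$.
\end{definition}

As in \cite{DL}, estimators and suprema over parameters are taken to be
measurable. The next assumption serves only to ensure that the minimum is
attained.

\medskip\noindent
\hyp{Argmax}: For all $n$ and $\omega$, the map
$\theta\mapsto H^\theta_\Ln(\omega_\Ln)$ is lower semicontinuous on $\K$.
There are also functions $\tilde H^\theta_\Ln$, upper semicontinuous in
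$\theta$, such that $\tilde H^\theta_\Ln=H^\theta_\Ln$ holds $\pi_\Ln$-a.s.\
for each $\theta\in\K$.

\begin{lemma}\label{existence}
Assume \hyp{Existence} and \hyp{Argmax}, and let
$\omega\in\Omega_T\cap\Omega^{\delta_{\min}}_\infty$. Then an MLE exists. If
$N_\Ln(\omega)\ge2$, every MLE satisfies
$\hat\delta_n=\min(\tilde\delta_n,\delta_{\max})$.
\end{lemma}

\begin{proof}
The function $\delta\mapsto p_n(\delta,\theta)$ is strictly decreasing up to
the diameter of $\Ln$, since raising $\delta$ removes a set of two-point
configurations of positive measure. Beyond the diameter it is constant. Hence
one value of $\delta$ is optimal for all $\theta$, and if $N_\Ln\ge2$ the only
optimal value is $\min(\tilde\delta_n,\delta_{\max})$. For fixed $\delta$,
Fatou's lemma applied to $\exp(-\tilde H^\theta_\Ln)$ shows that
$p_n(\delta,\cdot)$ is lower semicontinuous. So is
$\theta\mapsto e_n^\theta(\omega)$, and their sum attains its minimum on $\K$.
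\end{proof}

\section{Consistency for general interactions}\label{general}

The theorem of \cite{DL} concerns stationary interactions, a term which is not
formally defined there. We call the interaction \emph{stationary} if its energy
per unit volume does not depend asymptotically on the choice of the origin:
for every ergodic $P\in\G$ and every $u\in\R^d$,
\begin{equation}\label{stat}
\sup_{\theta\in\K}|e_n^\theta\circ\tau_u-e_n^\theta|\longrightarrow0
\qquad P\text{-a.s.}
\end{equation}
This excludes no model to which the original proof applies, see
Remark~\ref{remstat}. The remaining assumptions are taken from \cite{DL}.

\medskip\noindent
\hyp{MeanEnergy}: There is a decomposition into measurable functions
\[
H^\theta_\Ln=\sum_{k\in J_n}H^\theta_0\circ\tau_{-k}+\partial H^\theta_\Ln
\]
such that, for all $P\in\G$, the mean energy $H^\theta(P)=E_P(H^\theta_0)$ is
finite for each $\theta\in\K$, and
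$\sup_{\theta\in\K}|\partial H^\theta_\Ln|=o(|\Ln|)$ $P$-a.s.

\medskip\noindent
\hyp{Boundary}: For all $P\in\G$ and $P$-almost all $\omega$,
\[
\sup_{\theta\in\K}|H^\theta_\Ln(\omega_\Ln)-H^\theta_\Ln(\omega)|=o(|\Ln|).
\]

\noindent
\hyp{Regularity'}: For all $P\in\G$ there is a function $g:\R_+\to\R_+$, with
$g(r)\to0$ as $r\to0$, such that for all $\theta\in\K$ and $r>0$,
\[
E_P\Big(\sup_{\theta'\in\K,\ |\theta'-\theta|\le r}
|H_0^{\theta'}-H_0^\theta|\Big)\le g(r).
\]

Let $\I(\mu\,|\,\nu)=\int\ln(d\mu/d\nu)\,d\mu$ be the relative entropy, equal
to $+\infty$ unless $\mu\ll\nu$. The specific entropy of a stationary measure
$P$ is
\[
\I(P)=\lim_{n\to\infty}\frac1{|\Ln|}\,\I(P_\Ln\,|\,\pi_\Ln),
\]
a limit which exists in $[0,\infty]$, see \cite[Chapter~15]{GeorgiiBook}.

\medskip\noindent
\hyp{VarPrin}: On $I\times\K$, the pressure
$p(\delta,\theta)=\lim_n p_n(\delta,\theta)$ exists, is finite and is right
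continuous in $\delta$. For all $(\delta^*,\theta^*)\in I\times\K$ and
$P\in\G^{\delta^*,\theta^*}$,
\begin{align}
p(\delta^*,\theta^*)+H^{\theta^*}(P)&=-\I(P),\label{VP1}\\
p(\delta^*,\theta)+H^{\theta}(P)&>-\I(P)
\qquad\text{for }\theta\in\K\setminus\{\theta^*\}.\label{VP2}
\end{align}

\begin{theorem}\label{main}
Consider a stationary interaction satisfying \hyp{Existence}, \hyp{Argmax},
\hyp{MeanEnergy}, \hyp{Boundary}, \hyp{Regularity'} and \hyp{VarPrin}. Let
$(\delta^*,\theta^*)\in I\times\K$ and $P\in\G^{\delta^*,\theta^*}$. Then,
$P$-almost surely, an MLE exists for every $n$ and
$(\hat\delta_n,\hat\theta_n)\to(\delta^*,\theta^*)$.
\end{theorem}

The strict inequality \eqref{VP2} will be used only for the pair
$(\delta^*,\theta^*)$ that generates the data.

\begin{remark}\label{remdrop}
Theorem~1 of \cite{DL} reaches the same conclusion with two more hypotheses.
The first is \hyp{Stability}: for some $\kappa\ge0$,
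\begin{equation}\label{stab}
H^\theta_\Lambda(\omega_\Lambda)\ge-\kappa N_\Lambda(\omega)
\qquad\text{for all }\Lambda,\ \omega\text{ and }\theta\in\K .
\end{equation}
The second is the other half of their \hyp{Regularity}, of which
\hyp{Regularity'} is the first half. For all $\theta\in\K$ and $\eta>0$, it
asks for a finite set $\mathcal N\subset B(\theta,\eta)\cap\Theta$ and a radius
$r\in(0,\eta)$ such that, for each large enough $\Lambda$, some
$t\in\mathcal N$ satisfies
\begin{equation}\label{compare}
H^{\theta'}_\Lambda(\omega_\Lambda)\le
H^t_\Lambda(\omega_\Lambda)+g(r)N_\Lambda(\omega)
\end{equation}
for all $\theta'\in B(\theta,r)\cap\K$ and
$\omega_\Lambda\in\Omega^{\delta_{\min}}_\infty$.
\end{remark}

\begin{remark}\label{remread}
Our \hyp{VarPrin} reads \cite{DL} as follows. The pair $(\delta^*,\theta^*)$
ranges over $I\times\K$, as it does in their theorem. The entropy is the usual
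one, as in the works \cite{DerVP,Georgii94,GeorgiiBook} on which they rely,
although their formula for it is printed with $f^{\delta,\theta}_\Ln$ in place
of $dP_\Ln/d\pi_\Ln$. The simplification does not depend on this reading.
Section~\ref{variant} shows in a few lines that, if \eqref{stab} and
\eqref{compare} are kept, then \eqref{VP1} is needed only at the true hardcore
distance, as in the original proof, and the definition of $\I$ plays no role.
\end{remark}

\begin{remark}\label{remstat}
The sum in \hyp{MeanEnergy} runs over $\Z^d$, and an ergodic measure need not
be ergodic under $\Z^d$. This is the only reason for \eqref{stat}. In
\cite[Section~5.1]{DL} the ergodic theorem is invoked to obtain, for ergodic
$P$, that $e_n^\theta\to H^\theta(P)$ and that
$\limsup_n\sup_{|\theta'-\theta|<r}|e_n^{\theta'}-e_n^\theta|\le g(r)$. These
two statements give almost sure uniform convergence on $\K$ to a non-random
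limit. Applied at $\omega$ and at $\tau_u\omega$, they imply \eqref{stat}. So
\eqref{stat} is already used in \cite{DL}, and Section~\ref{counter} shows that
the theorem is false without it. Alternatively, one may let stationarity and
ergodicity of measures refer to $\Z^d$ throughout. Our proof then works with
no need for \eqref{stat}, because the outer terms of \eqref{bracket} below are
constant.
\end{remark}

\section{Pair potentials and geometric interactions}\label{examples}

The interactions treated in \cite[Section~4]{DL} are stationary in the above
sense. Indeed they are translation invariant, and moving the window by $u$
only adds or removes points near its boundary. For some integer $j$ depending
on $u$, this gives
\[
|\Ln|\sup_{\theta\in\K}|e_n^\theta\circ\tau_u-e_n^\theta|
\le\sum_{k\in J_{n+j}\setminus J_{n-j}}F\circ\tau_{-k}
\]
with $F$ integrable, and the right side is $o(|\Ln|)$ by the ergodic theorem.
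For an energy $zN+\sum_{\{x,y\}}\phi^\theta(x-y)$, one takes
\[
F(\omega)=\sum_{x\in\omega_{\Delta_0}}\ \sup_{\theta\in\K}
\Big(z+\sum_{y\in\omega\setminus\{x\}}|\phi^\theta(x-y)|\Big),
\]
which is integrable by the estimates used in \cite{DL} to check
\hyp{Boundary}. For a finite range energy bounded in absolute value by a
constant times the number of points, $F$ is a multiple of $N_{\Delta_0}$. This
covers the area-interaction and planar Quermass models, see
\cite[Section~4.2]{DerVP}.

For the Strauss, hardcore Strauss and Lennard-Jones families, \eqref{compare}
is established in \cite[Sections~5.3--5.5]{DL} by three separate
constructions. Theorem~\ref{main} makes them unnecessary.

\section{Proofs}\label{proofs}

Section~\ref{mainproof} contains the whole proof of Theorem~\ref{main}. The
other two subsections only support Remarks~\ref{remread} and~\ref{remstat}.

\subsection{Proof of Theorem~\ref{main}}\label{mainproof}

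We use two standard facts, both of which are also used in \cite{DL}.
\begin{itemize}
\item \emph{Ergodic theorem} \cite[Appendix~14.A]{GeorgiiBook}. If $P$ is
stationary and $F\in L^1(P)$, then
$|\Ln|^{-1}\sum_{k\in J_n}F\circ\tau_{-k}$ converges $P$-a.s.\ to a function
$\overline F$ with $E_P\overline F=E_PF$.
\item \emph{Ergodic decomposition} \cite{Preston},
\cite[Chapter~14]{GeorgiiBook}. Each member of $\G^{\delta,\theta}$ is a
mixture of ergodic members of $\G^{\delta,\theta}$. (Invariant events agree
a.s.\ with tail events, so conditioning on them preserves \eqref{DLR}.)
\end{itemize}

The first lemma is a uniform law of large numbers for the energy.

\begin{lemma}\label{energy}
Let $P\in\G$ be ergodic. Then $\theta\mapsto H^\theta(P)$ is continuous on
$\K$, and $\sup_{\theta\in\K}|e_n^\theta-H^\theta(P)|\to0$ $P$-a.s.
\end{lemma}

\begin{proof}
Fix $\theta\in\K$ and $r>0$. Put $B=\{\theta'\in\K:|\theta'-\theta|\le r\}$ and
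$D=\sup_{\theta'\in B}|H_0^{\theta'}-H_0^\theta|$. For $\theta'\in B$ we have
$|H^{\theta'}(P)-H^\theta(P)|\le E_PD\le g(r)$, which proves the continuity.
By \hyp{MeanEnergy}, \hyp{Boundary} and the ergodic theorem, almost surely
\begin{equation}\label{bracket}
\overline{H_0^\theta-D}
\ \le\ \liminf_n\inf_{\theta'\in B}e_n^{\theta'}
\ \le\ \limsup_n\sup_{\theta'\in B}e_n^{\theta'}
\ \le\ \overline{H_0^\theta+D}.
\end{equation}
The two inner terms are a.s.\ constant, by \eqref{stat} and ergodicity. Taking
expectations shows that they lie within $g(r)$ of $H^\theta(P)$. Hence
\[
\limsup_n\sup_{\theta'\in B}|e_n^{\theta'}-H^{\theta'}(P)|\le2g(r)
\qquad P\text{-a.s.}
\]
Cover $\K$ by finitely many such sets $B$, and let $r\to0$ along a sequence.
\end{proof}

The second lemma is the key step. It is a deterministic statement, which we
prove by applying Lemma~\ref{energy} to a measure unrelated to the data.

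\begin{lemma}\label{pressure}
If $(\delta_n,\theta_n)\to(\delta,\theta)$ in $I\times\K$, then
$\liminf_n p_n(\delta_n,\theta_n)\ge p(\delta,\theta)$. The same holds when $n$
runs through a subsequence.
\end{lemma}

\begin{proof}
Take $\delta'\in I$ with $\delta'>\delta$, or $\delta'=\delta$ if
$\delta=\delta_{\max}$. Choose an ergodic $Q\in\G^{\delta',\theta}$, which is
possible by \hyp{Existence} and the ergodic decomposition. For $\eps>0$ let
\[
A_n=\{\omega\in\Omega^{\delta'}_\infty:\ \omega\subset\Ln,\
e_n^{\theta_n}(\omega)\le H^\theta(Q)+\eps\}.
\]
By Lemma~\ref{energy}, $q_n:=Q_\Ln(A_n)\to1$. Put $a_n=\pi_\Ln(A_n)$. Jensen's
inequality for $x\ln x$, applied on $A_n$ and on its complement, gives
\[
\I(Q_\Ln\,|\,\pi_\Ln)\ \ge\
q_n\ln\frac{q_n}{a_n}+(1-q_n)\ln\frac{1-q_n}{1-a_n}
\ \ge\ -q_n\ln a_n-\ln2 .
\]
Therefore $\liminf_n|\Ln|^{-1}\ln a_n\ge-\I(Q)$. For large $n$ we have
$\delta_n\le\delta'$, so $A_n\subset\Omega^{\delta_n}_\infty$. Restricting the
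integral that defines $p_n(\delta_n,\theta_n)$ to $A_n$, we get
\[
\liminf_n p_n(\delta_n,\theta_n)\ \ge\ -\I(Q)-H^\theta(Q)-\eps
\ =\ p(\delta',\theta)-\eps,
\]
where the equality is \eqref{VP1} for $Q$. Now let $\eps\to0$ and
$\delta'\to\delta$, and use the right continuity of $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
An MLE exists by Lemma~\ref{existence}. By the ergodic decomposition we may
assume that $P$ is ergodic.

Let $\delta>\delta^*$ and $\Lambda=B(0,3\delta)$. Consider the event that
$\omega_\Lambda$ consists of two points of $B(0,\delta)$ whose distance lies in
$(\delta^*,\delta)$. Such a pair is too far from $\Lambda^c$ to violate the
hardcore, so the event has positive probability by \eqref{DLR}. The invariant
event that $\omega$ has two points at distance less than $\delta$ therefore has
probability one. Since $\tilde\delta_n$ is nonincreasing and at least
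$\delta^*$, it tends to $\delta^*$ a.s. By Lemma~\ref{existence}, so does
$\hat\delta_n$.

Fix $\omega\in\Omega^{\delta^*}_\infty$ for which this convergence and that of
Lemma~\ref{energy} hold. By the definition of the MLE,
\[
p_n(\hat\delta_n,\hat\theta_n)+e_n^{\hat\theta_n}(\omega)
\le p_n(\delta^*,\theta^*)+e_n^{\theta^*}(\omega).
\]
Let $\theta\in\K$ be the limit of a subsequence of $(\hat\theta_n)$. Passing to
the limit along it with Lemmas~\ref{energy} and~\ref{pressure}, and using
\eqref{VP1}, we obtain
\[
p(\delta^*,\theta)+H^\theta(P)\le p(\delta^*,\theta^*)+H^{\theta^*}(P)=-\I(P).
\]
By \eqref{VP2}, $\theta=\theta^*$. As $\K$ is compact,
$\hat\theta_n\to\theta^*$.
\end{proof}

\subsection{Proof of the claim in Remark~\ref{remread}}\label{variant}

The definition of $\I$, and \eqref{VP1} away from the true parameter, entered
only through Lemma~\ref{pressure}, which was applied with $\delta=\delta^*$. We
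prove this case again from the full list of hypotheses of \cite{DL}. That list
includes \eqref{stab} and \eqref{compare}. It also includes
\hyp{Regularity'} on every compact subset of $\Theta$, the existence and right
continuity of $p$ on $I\times\Theta$, and the inequality
$p(\delta,t)\ge-\I(Q)-H^t(Q)$ for $Q\in\G^{\delta,\theta}$ and $t\in\Theta$.

Fix such a $Q$ and $\eps\in(0,1)$. The last inequality is an equality at
$t=\theta$, and $t\mapsto H^t(Q)$ is continuous. As observed in \cite{DL}, it
follows that $p(\delta,t)\ge p(\delta,\theta)-\eps$ on
$B(\theta,\eta)\cap\Theta$ for small $\eta$. Decrease $\eta$ so that $g\le\eps$
on $(0,\eta)$. For large $n$, \eqref{compare} and \eqref{stab} provide
$t\in\mathcal N$ such that
\[
-H^t_\Ln\le-(1-\eps)H^{\theta_n}_\Ln+\eps(1+\kappa)N_\Ln
\]
on the configurations of $\Omega^{\delta_{\min}}_\infty$ contained in $\Ln$.
Since $\int e^{sN_\Ln}d\pi_\Ln=\exp((e^s-1)|\Ln|)$, H\"older's inequality gives
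\[
\min_{t\in\mathcal N}p_n(\delta_n,t)
\le(1-\eps)\,p_n(\delta_n,\theta_n)+\eps e^{1+\kappa}.
\]
The set $\mathcal N$ is finite, $p_n$ is nonincreasing in $\delta$ and $p$ is
right continuous in $\delta$. So the lower limit of the left side is at least
$\min_{t\in\mathcal N}p(\delta,t)\ge p(\delta,\theta)-\eps$. It remains to let
$\eps\to0$. \qed

\subsection{Proof of the claim in Remark~\ref{remstat}}\label{counter}

We give an artificial, translation invariant model which satisfies the seven
assumptions listed in \cite[Theorem~1]{DL} and whose MLE is inconsistent. Take
$d=2$, $I=\{0\}$ and $\Theta=\K=\{0,1\}$. Let $\rho(t)=c\,e^{\cos2\pi t}$, with
$c<1$ chosen so that $\int_0^1\rho=1$. The numbers
$m=\int_0^1\rho(t)\cos(2\pi t)\,dt$ and $s=\int_0^1\rho\ln\rho=\ln c+m$ are
positive. Let $\Pi_v$ be the Poisson process with intensity $\rho(x_1-v)$. Its
density with respect to $\pi_\Ln$ is
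$L_v(\gamma)=\prod_{x\in\gamma}\rho(x_1-v)$. Put $P=\int_0^1\Pi_v\,dv$.

Write $S(\gamma)=\sum_{x\in\gamma}e^{2\pi ix_1}$ and $a(A)=\inf_{x\in A}x_1$,
with $a(\emptyset)=0$. Let $\Omega'$ be the invariant tail event on which
$N_\Ln/|\Ln|\to1$ and $S(\omega_\Ln)/|\Ln|$ has a limit, denoted by
$m\sigma(\omega)$. On $\Omega'$, uniformly in $v$,
\[
|\Ln|^{-1}\ln L_v(\omega_\Ln)\longrightarrow
\ell_v:=\ln c+m\operatorname{Re}(\sigma e^{-2\pi iv}).
\]
Under $\Pi_u$ and under $\pi$, almost surely $\omega\in\Omega'$ and
$a(\omega_\Ln)+n\to0$. Moreover $\sigma=e^{2\pi iu}$ in the first case and
$\sigma=0$ in the second.

For finite $\gamma$ set
$H^\theta_\Lambda(\gamma)=W^\theta(\gamma)-W^\theta(\gamma_{\Lambda^c})$, where
\[
e^{-W^0(\gamma)}=\int_0^1L_v(\gamma)\,dv,\qquad
e^{-W^1(\gamma)}=\frac14+\frac32\int_0^{1/2}L_{a(\gamma)+v}(\gamma)\,dv .
\]
On $\Omega'$ set
\[
H^0_\Lambda=-N_\Lambda\ln c-\operatorname{Re}\big(\bar\sigma S(\omega_\Lambda)\big),
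\qquad
H^1_\Lambda=-|\Lambda|\max\Big(0,\max_{0\le v\le1/2}\ell_{a(\Lambda)+v}\Big),
\]
and let both energies vanish on the other infinite configurations.

A stationary Gibbs measure gives no mass to finite configurations. For
$\theta=1$ it is therefore $\pi$. For $\theta=0$ it is carried by $\Omega'$,
since conditionally on the complement it would equal $\pi$. Given $\sigma$, it
is Poisson with intensity $c\exp\operatorname{Re}(\bar\sigma e^{2\pi ix_1})$,
which has mean one only if $|\sigma|=1$. By stationarity it is $P$. Thus
$\G^{0,0}=\{P\}$ and $\G^{0,1}=\{\pi\}$.

Since $\ln\rho$ is bounded, \hyp{Existence} and \hyp{Stability} hold. Since
$\Theta$ is finite, so do \hyp{Argmax} and both halves of \hyp{Regularity}.
\hyp{MeanEnergy} holds with $H^\theta_0=H^\theta_{\Delta_0}$, and
\hyp{Boundary} follows from the uniform convergence to $\ell_v$. The free
partition function equals $1$ for $\theta=0$. For $\theta=1$ it is
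\[
\frac14+\frac32\int_0^1
\Pi_v\big(v-a(\omega_\Ln)\in[0,\tfrac12]+\Z\big)\,dv\longrightarrow1 .
\]
Hence $p=0$, and \hyp{VarPrin} follows from
\[
H^0(P)=-s=-\I(P)<H^1(P),\qquad H^1(\pi)=0=-\I(\pi)<-\ln c=H^0(\pi).
\]
Here $H^1(P)>-s$ because $H^1_0\ge-s$ under every $\Pi_u$, with strict
inequality for $1/2<u<1$.

Finally, under $\Pi_u$ with $0<u<1/2$, both integrals defining $W^0$ and $W^1$
grow exponentially and concentrate near the maximum of $\ell$ at $u$. The
likelihood ratio of $\theta=1$ to $\theta=0$ then tends to $3/2$. With
$P$-probability at least $1/2$ we thus have $\hat\theta_n=1$ for all large $n$,
although $\theta^*=0$. \qed

\end{document}
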